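\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ledot}{\,\cdot\,}
\newcommand{\dip}{\upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ha}{\mathcal{H}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Toda lattices along characteristics]{The two-component Camassa--Holm system as a Toda lattice along characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every characteristic of a conservative solution of the two-component Camassa--Holm system with finite energy is the path of a particle in a Toda lattice. This gives a homeomorphism, conjugating the two flows, between states with one marked characteristic and all Toda lattices of finite energy. As an application, we find the exact number of times that wave breaking occurs along a characteristic, as well as a bound of optimal order for this number on finite time intervals.
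\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH}
\begin{equation}
u_t-u_{xxt}+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\end{equation}
is an integrable shallow water model whose smooth solutions can break in finite time \cite{CE}. It is the case $\rho=0$ of the two-component Camassa--Holm (2CH) system \cite{CLZ,CI}
\begin{subequations}
\begin{align}
u_t-u_{xxt}+3uu_x-2u_xu_{xx}-uu_{xxx}+\rho\rho_x&=0,\\
\rho_t+(u\rho)_x&=0.
\end{align}
\end{subequations}
For all initial data in $H^1(\R)\times L^2(\R)$, solutions can be continued through wave breaking without loss of energy \cite{BC,HR,GHR}. These conservative solutions are obtained from the Lagrangian system
\begin{subequations}\label{eqLag}
\begin{equation}
y_t=U,\qquad U_t=-Q,\qquad h_t=2(U^2-P)U_\xi,\qquad r_t=0,
\end{equation}
in which $y(\xi,\ledot)$ is the characteristic with label $\xi$ and
\begin{align}
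P(\xi)&=\frac14\int_\R e^{-|y(\xi)-y(s)|}(2U^2y_\xi+h)(s)\,ds,\\
Q(\xi)&=-\frac14\int_\R \mathrm{sign}(\xi-s)\,e^{-|y(\xi)-y(s)|}(2U^2y_\xi+h)(s)\,ds.
\end{align}
\end{subequations}

Eckhardt and Grunert \cite{EG} proved that, for smooth and decaying functions, \eqref{eqLag} is the compatibility condition of a Lax pair with spatial part
\begin{equation}\label{eqIso}
\Psi_\xi=\begin{pmatrix} zU_\xi & zy_\xi\\ \bigl(\frac1{4z}-U\bigr)y_\xi-zh & -zU_\xi\end{pmatrix}\Psi .
\end{equation}
This is integrability in a formal sense. The conservative flow has actually been integrated, by the inverse spectral transform, for multi-peakons \cite{BSS00,EK14}, for data with exponential decay at both ends of the line \cite{E17}, and for data with exponential decay at one end \cite{EK25}. Determinant formulas for characteristics of the CH equation with decaying data go back to \cite{McK03}.

The purpose of this article is to integrate \eqref{eqLag} for all data of finite energy, one characteristic at a time. Given a label $\xi$, we will construct functions $q_n$, starting with
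\begin{equation}\label{eqFirst}
q_0=y(\xi),\qquad e^{-q_1}=\frac14\int_\xi^\infty e^{-y}\bigl(U^2y_\xi+2UU_\xi+h\bigr)ds,
\end{equation}
that solve the equations of the classical Toda lattice
\begin{equation}\label{eqToda0}
\ddot q_n=e^{q_{n-1}-q_n}-e^{q_n-q_{n+1}}.
\end{equation}
The nonlocal system \eqref{eqLag} thus decouples into one Toda lattice for each label. Each of these lattices determines the entire solution, and every lattice of finite energy occurs. More precisely, the conservative 2CH flow with a marked characteristic is topologically conjugate to the Toda flow; see Theorems~\ref{thmBij} and~\ref{thmMain}. No smoothness, sign condition or additional decay is required.

Connections with the Toda lattice are known in two other forms. Firstly, the dynamics of finitely many peakons is an isospectral flow of Jacobi matrices \cite{RB,BSS01}, and this extends to certain infinite sums of peakons \cite{Li,CEK}. There the sites of the lattice correspond to the peakons, whereas our construction does not need peakons to be present. Secondly, smooth solutions are related to the AKNS hierarchy by a reciprocal transformation \cite{CLZ}, and lattices of Toda type arise formally as chains of B\"acklund transformations; see \cite{AGZ} and also \cite{AS}.

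We then use the lattice to study wave breaking. McKean's theorem \cite{McK98} says that a smooth solution of the CH equation breaks exactly when some positive part of $u-u_{xx}$ lies to the left of some negative part (see also the recent preprint \cite{WB}). Sufficient conditions for breaking along a given characteristic can be found in \cite{Br,Gr}. In Theorem~\ref{thmCount}, we determine from the initial data \emph{how many times} a given characteristic breaks. For smooth data, it turns out that each characteristic breaks either never or infinitely often. Finally, Theorem~\ref{thmRate} shows that a characteristic of a solution with energy $E$ breaks at most $1+\frac34(ET^2)^{1/3}$ times up to time $T$, which is optimal apart from the constant.

\subsection*{Notation}
A dot denotes the time derivative. The number of elements of a set $S$ is written as $\#S\in\{0,1,\dots,\infty\}$. We let $\mathcal N$ be the set of finite non-negative measures $\nu$ on $\R$ with $\sum_{c\in\supp\nu}c^2<\infty$, the zero measure included.

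\section{Marked states and Toda lattices}\label{secStates}

This section introduces the two phase spaces. We begin with the facts about \eqref{eqLag} that we take from \cite{GHR}; see also \cite[Section~2]{EG}. Let $\mathcal G$ be the group of homeomorphisms $\phi$ of $\R$ with $\phi-\id$, $\phi^{-1}-\id\in W^{1,\infty}(\R)$ and $\phi_\xi-1\in L^2(\R)$.

\begin{definition}[Lagrangian coordinates]
A quadruple $X=(y,U,h,r)$ of real functions belongs to $\F$ if $y-\id$ is bounded, the functions $U$, $h$, $r$, $y_\xi-1$, $U_\xi$ lie in $L^2(\R)\cap L^\infty(\R)$, and
\begin{equation}
y_\xi,\,h,\,r\ge0,\qquad y_\xi h=U_\xi^2+r^2,\qquad y+H\in\mathcal G,
\end{equation}
where $H(\xi)=\int_{-\infty}^\xi h(s)ds$. It belongs to $\F_0$ if in addition $y+H=\id$.
\end{definition}

The sign of $r$ has no influence on $y$, $U$ and $h$, so that $r\ge0$ is only a normalization. The Eulerian variables are given by
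\[
u\circ y=U,\qquad \rho\,dx=y_\#(r\,d\xi),\qquad \mu=y_\#(h\,d\xi).
\]
They are unchanged by relabeling, that is, by passing to $X\circ\phi=(y\circ\phi,U\circ\phi,\phi_\xi\,h\circ\phi,\phi_\xi\,r\circ\phi)$ with $\phi\in\mathcal G$. In this way, $\F_0$ parametrizes all triples of $u\in H^1(\R)$, $0\le\rho\in L^2(\R)$ and a finite measure $\mu\ge0$ with absolutely continuous part $(u_x^2+\rho^2)dx$.

The system \eqref{eqLag} generates a global flow on $\F$ that commutes with relabeling and preserves the energy
\begin{equation}
E=\int_\R (U^2y_\xi+h)\,d\xi=\int_\R u^2dx+\mu(\R).
\end{equation}
Along this flow, $U$, $P$ and $Q$ are continuous in time with values in $H^1(\R)$, one has $P_\xi=y_\xi Q$, and
\begin{equation}\label{eqLin}
y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12h+(U^2-P)y_\xi,\qquad h_t=2(U^2-P)U_\xi.
\end{equation}
We view \eqref{eqLin} as a linear system for $(y_\xi,U_\xi,h)$. Its fundamental matrix is continuous in $(\xi,t)$ and bounded for bounded times. It follows that $y-\id$, $U$, $y_\xi$, $U_\xi$ and $h$ are continuously differentiable in time with values in $L^\infty(\R)$.

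\begin{definition}[Marked states]
A marked state is a pair $(X,\xi)\in\F\times\R$, where $(X,\xi)$ and $(X\circ\phi,\phi^{-1}(\xi))$ are identified for all $\phi\in\mathcal G$. The set of marked states is denoted by $\F_\bullet$.
\end{definition}

The flow acts on $\F_\bullet$ by $(X,\xi)\mapsto(X(t),\xi)$. Each marked state has exactly one representative in $\F_0\times\R$. In terms of these, we say that $(X_k,\xi_k)$ converges to $(X,\xi)$ if the energies converge and $(y_k,U_k)(\xi_k+\ledot)\to(y,U)(\xi+\ledot)$ locally uniformly.

The \emph{mirror image} of $(X,\xi)$ is $(\hat X,-\xi)$, where $\hat X(s)=(-y,-U,h,r)(-s)$. Taking mirror images commutes with the flow, and a hat will always indicate a quantity that belongs to the mirror image.

\begin{lemma}\label{lemNorm}
Let $y$, $U$ be locally absolutely continuous and $h$ be locally integrable on $\R$. Suppose that $y$ is onto, that $E<\infty$, and that almost everywhere
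\[
y_\xi\ge0,\qquad h\ge0,\qquad y_\xi+h>0,\qquad U_\xi^2\le y_\xi h.
\]
Set $r=(y_\xi h-U_\xi^2)^{1/2}$. Then using $y+H$ as the new variable turns $(y,U,h,r)$ into an element of $\F_0$.
\end{lemma}

\begin{proof}
The bijection $y+H$ has positive derivative almost everywhere, so its inverse is locally absolutely continuous. The change of variable preserves the hypotheses, and we may assume $y+H=\id$. Then $h=1-y_\xi$ is bounded and integrable, and $U_\xi^2+r^2\le h$. Moreover, $U$ is bounded since $|(U^2)_\xi|\le U^2y_\xi+h$, and hence $U^2=U^2y_\xi+U^2h$ is integrable.
\end{proof}

\begin{definition}[Toda lattices]
The set $\T$ consists of all real families $(q_n,p_n)_{n\in I}$, where $I$ is a finite or infinite set of consecutive integers containing zero, such that
\begin{equation}
E_{\T}=\sum_{n\in I}\Bigl(\frac12p_n^2+\alpha_n\Bigr)<\infty.
\end{equation}
Here $\alpha_n=e^{q_n-q_{n+1}}$ if $n$, $n+1\in I$, and $\alpha_n=0$ for all other integers $n$.
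\end{definition}

We put $p_n=0$ for $n\notin I$ and regard $\T$ as a subset of $\R\times\ell^2\times\ell^2$ by means of $(q_0,p,\sqrt\alpha)$. The Toda equations \eqref{eqToda0}, with free ends, are equivalent to
\begin{equation}\label{eqToda}
\dot q_0=p_0,\qquad \dot p_n=\alpha_{n-1}-\alpha_n,\qquad \dot\alpha_n=\alpha_n(p_n-p_{n+1}).
\end{equation}
In the variables $(q_0,p,\sqrt\alpha)$, this is a quadratic differential equation in $\R\times\ell^2\times\ell^2$ that conserves $E_\T$ and $I$. It therefore generates a global flow on $\T$ which is real analytic in time. By Gronwall's inequality, solutions are unique even among componentwise solutions with $p$ and $\alpha$ locally bounded in $\ell^\infty$.

\section{From the isospectral problem to Jacobi matrices}\label{secJac}

A \emph{Hamiltonian} on $[\xi,\infty)$ is a locally integrable function $\Ha$ with values in the real non-negative $2\times2$ matrices, whose trace is positive almost everywhere and not integrable. For non-real $z$, the canonical system
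\begin{equation}\label{eqCan}
F_1'=z(\Ha F)_2,\qquad F_2'=-z(\Ha F)_1
\end{equation}
has, up to multiples, exactly one non-trivial solution with $\int_\xi^\infty F^*\Ha F\,ds<\infty$. The \emph{Weyl function} is $W(z)=F_2(\xi)/F_1(\xi)$. It does not change when $\Ha$ is reparametrized so as to have trace one. We will use the following form of de Branges' theorem; see \cite{dB} and \cite[Chapter~5]{Re}. Constants in $\R\cup\{\infty\}$ count as Herglotz functions here.

\begin{theorem}[de Branges]\label{thmdB}
For Hamiltonians on $[0,\infty)$ with trace one, the following holds.
\begin{enumerate}
\item The map $\Ha\mapsto W$ is a bijection onto the set of Herglotz functions.
\item The primitives of $\Ha_k$ converge locally uniformly to that of $\Ha$ if and only if $W_k\to W$ locally uniformly as maps into the Riemann sphere.
\item If $W$ is a real rational function, then $\Ha$ is a step function with finitely many steps, all of rank one.
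\end{enumerate}
\end{theorem}

Reparametrizing shows that convergence of the primitives implies convergence of the Weyl functions also without the normalization of the trace.

The next lemma is known in essence (compare \cite{KW}). We include the proof because we will need the operator $K$ again.

\begin{lemma}\label{lemK}
Let $\Ha$ be a Hamiltonian on $[\xi,\infty)$ such that
\[
A=\int_\xi^\infty\Ha_{11}(s)\,ds,\qquad B=\int_\xi^\infty\Ha_{11}(s)\int_\xi^s\Ha_{22}(s')\,ds'\,ds
\]
are finite. Then
\[
Kf(s)=\frac12\biggl(\int_\xi^s(\Ha f)_2\,ds',\ \int_s^\infty(\Ha f)_1\,ds'\biggr)
\]
defines a self-adjoint Hilbert--Schmidt operator in $L^2(\Ha)$. Let $\sigma$ be its spectral measure for the constant function $e_1=(1,0)$. The non-zero eigenvalues of $K$ are simple and are the non-zero points of $\supp\sigma$, and
\begin{equation}\label{eqTrace}
W\Bigl(\frac1{2\zeta}\Bigr)=-\frac12\int_\R\frac{d\sigma(c)}{c-\zeta},\qquad \sigma(\R)=A,\qquad 2\sum_{c\in\supp\sigma}c^2=B.
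\end{equation}
\end{lemma}

\begin{proof}
Under the isometry $f\mapsto\Ha^{1/2}f$, the operator $K$ has the symmetric kernel
\[
\frac12\,\Ha(s)^{1/2}\begin{pmatrix}0&1_{s'<s}\\1_{s'>s}&0\end{pmatrix}\Ha(s')^{1/2},
\]
whose squared Hilbert--Schmidt norm is $B/2$. For non-real $z$, the function $F=(1-2zK)^{-1}e_1$ has the representative $e_1+2zKF$. It solves \eqref{eqCan} with $F(\xi)=(1,z\langle F,e_1\rangle)$, which gives the formula for $W$. Likewise, an eigenfunction $F$ with eigenvalue $c\ne0$ solves \eqref{eqCan} with $z=1/(2c)$ and $F(\xi)=(0,z\langle F,e_1\rangle)$. It therefore cannot be orthogonal to $e_1$, and the remaining claims follow.
\end{proof}

Now fix a marked state $(X,\xi)$. The substitution $F_1=e^{y/2}\Psi_1$, $F_2=e^{-y/2}\bigl(\Psi_2+(\frac1{2z}-U)\Psi_1\bigr)$ is a Lagrangian version of the passage to strings in \cite{EK25}. It turns \eqref{eqIso} into \eqref{eqCan} with
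\begin{equation}\label{eqHam}
\Ha=\begin{pmatrix}e^{-y}(U^2y_\xi+2UU_\xi+h)&Uy_\xi+U_\xi\\ Uy_\xi+U_\xi&e^yy_\xi\end{pmatrix},\qquad \det\Ha=r^2.
\end{equation}
This is a Hamiltonian on $[\xi,\infty)$. Since $U$ vanishes at infinity, integration by parts gives
\begin{equation}\label{eqAB}
e^{y(\xi)}A=(2P+2Q-U^2)(\xi),\qquad e^{y(\xi)}A+B=\int_\xi^\infty(U^2y_\xi+h)\,ds-U(\xi)^2.
\end{equation}
Thus Lemma~\ref{lemK} applies, and we define $\nu=\frac14e^{y(\xi)}\sigma\in\mathcal N$ and
\begin{equation}\label{eqm}
m(\zeta)=-\frac12e^{y(\xi)}W\Bigl(\frac1{2\zeta}\Bigr)=\int_\R\frac{d\nu(c)}{c-\zeta}.
\end{equation}

\begin{lemma}\label{lemInv}
The map $(X,\xi)\mapsto(y(\xi),U(\xi),\nu,\hat\nu)$ is a bijection from $\F_\bullet$ onto $\R^2\times\mathcal N^2$.
\end{lemma}

\begin{proof}
Equation \eqref{eqHam} is equivalent to
\begin{equation}\label{eqBack}
(e^y)_\xi=\Ha_{22},\qquad (e^yU)_\xi=e^y\Ha_{12},\qquad h=e^y\Ha_{11}-2U\Ha_{12}+e^{-y}U^2\Ha_{22},
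\end{equation}
and these relations are compatible with reparametrization. By Theorem~\ref{thmdB}~(i), the data $y(\xi)$, $U(\xi)$, $\nu$ therefore determine $X$ to the right of $\xi$ up to reparametrization. The same holds on the left with $\hat\nu$. Hence the representative in $\F_0\times\R$ is determined.

To prove surjectivity, let $y_0$, $U_0\in\R$ and $\nu\in\mathcal N$. Let $\Ha$ be the Hamiltonian on $[0,\infty)$ with trace one and Weyl function
\[
W(z)=4e^{-y_0}\int_\R\frac{z}{1-2zc}\,d\nu(c).
\]
We claim that $A$ and $B$ are finite. If $\supp\nu$ is finite, then $\Ha$ is constant and of rank one near infinity. There, the square integrable solution is a constant vector in the kernel of $\Ha$. Letting $z\to0$ shows that this kernel is spanned by $(1,W(0))=(1,0)$. So $\Ha_{11}$ has compact support, and \eqref{eqTrace} gives
\[
A=4e^{-y_0}\nu(\R),\qquad B=2\sum_{c\in\supp\nu}c^2 .
\]
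A general $\nu$ is the limit of its restrictions to finite subsets of its support. By Theorem~\ref{thmdB}~(ii), the corresponding Hamiltonians converge to $\Ha$ weakly$^*$, with locally uniform convergence of the primitives. Hence the integrals defining $A$ and $B$ converge when they are cut off at any finite point. As they are uniformly bounded, the claim follows.

Define $y$, $U$, $h$ on $[0,\infty)$ by \eqref{eqBack} with $y(0)=y_0$ and $U(0)=U_0$. Then $y_\xi\ge0$, $h\ge0$ and $y_\xi h-U_\xi^2=\det\Ha\ge0$. Where $y_\xi=0$, we have $h=e^y>0$. Furthermore, $y$ is unbounded because $\Ha_{22}=1-\Ha_{11}$ is not integrable, and
\[
U(s)^2+\int_0^s(U^2y_\xi+h)\,ds'=U_0^2+\int_0^se^y\Ha_{11}\,ds'\le U_0^2+e^{y_0}A+B.
\]
We repeat this with $-y_0$, $-U_0$, $\hat\nu$ and use the mirror image on $(-\infty,0]$. Lemma~\ref{lemNorm} then yields a marked state with the prescribed data.
\end{proof}

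Next, we expand $m$ into a continued fraction; see \cite[Chapter~2]{Te} for the classical facts in this paragraph. Let $N=\#\supp\nu$ and $m_0=m$. There are unique $\alpha_n>0$ and $p_{n+1}\in\R$ such that
\begin{equation}\label{eqCF}
m_n(\zeta)=\frac{\alpha_n}{p_{n+1}-\zeta-m_{n+1}(\zeta)},\qquad 0\le n<N,
\end{equation}
where each $m_n$ is the Stieltjes transform of a measure $\nu_n$ of mass $\alpha_n$. If $N$ is finite, then $m_N=0$ and $\alpha_N=0$. For $n<N$, the measure $\nu_n/\alpha_n$ is the spectral measure of the Jacobi matrix $J_n$ with diagonal $(p_j)_{j>n}$ and off-diagonal $(\sqrt{\alpha_j})_{j>n}$. This expansion is a bijection between compactly supported measures and bounded, possibly terminating, sequences of parameters. Since $J_0$ has simple spectrum,
\begin{equation}\label{eqHS}
\sum_{c\in\supp\nu}c^2=\sum_{n\ge1}(p_n^2+2\alpha_n),
\end{equation}
whether finite or not.

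We define the lattice $\Lambda(X,\xi)$, with sites $-\hat N\le n\le N$, by these parameters together with
\begin{equation}\label{eqLambda}
q_0=y(\xi),\qquad p_0=U(\xi),\qquad p_{-n}=-\hat p_n,\qquad \alpha_{-n}=\hat\alpha_{n-1},\qquad n\ge1.
\end{equation}
The other positions follow from $\alpha_n=e^{q_n-q_{n+1}}$, which gives \eqref{eqFirst} when $N\geq1$. By \eqref{eqAB},
\begin{equation}\label{eqAlpha}
4\alpha_0=(2P+2Q-U^2)(\xi),\qquad 4\alpha_{-1}=(2P-2Q-U^2)(\xi).
\end{equation}

\begin{theorem}\label{thmBij}
The map $\Lambda$ is a homeomorphism from $\F_\bullet$ onto $\T$, and $E=4E_\T$.
\end{theorem}

\begin{proof}
Bijectivity follows from Lemma~\ref{lemInv} and \eqref{eqHS}. Combining \eqref{eqTrace}, \eqref{eqAB} and \eqref{eqHS}, we get
\[
\int_\xi^\infty(U^2y_\xi+h)\,ds=p_0^2+2\sum_{n\ge1}p_n^2+4\sum_{n\ge0}\alpha_n .
\]
Adding the same identity for the mirror image gives $E=4E_\T$.

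Now let $(X_k,\xi_k)$ and $(X,\xi)$ belong to $\F_0\times\R$. Suppose that the energies are bounded and that $(y_k,U_k)(\xi_k+\ledot)\to(y,U)(\xi+\ledot)$ locally uniformly. The derivatives and $h_k=1-y_{k,\xi}$ then converge weakly$^*$. So the primitives of the Hamiltonians converge, and with them the Weyl functions. As masses and supports of the measures in \eqref{eqm} are bounded in terms of the energy, all their moments converge. Consequently, $p_n$, $\alpha_{n-1}$ and $\alpha_n$ converge for every site $n$ of $\Lambda(X,\xi)$. If also $E_k\to E$, then the energy identity upgrades this to convergence in $\ell^2$. Thus $\Lambda$ is continuous.

Conversely, suppose that $\Lambda(X_k,\xi_k)\to\Lambda(X,\xi)$, so that $E_k\to E$. The functions $(y_k,U_k)(\xi_k+\ledot)$ are uniformly Lipschitz and bounded at zero, so every subsequence has a locally uniform limit point. The constraint $U_\xi^2\le y_\xi(1-y_\xi)$ is convex and passes to the limit, as does the energy bound. By Lemma~\ref{lemNorm}, the limit point is a marked state. By the previous paragraph its lattice is $\Lambda(X,\xi)$, and hence it equals $(X,\xi)$.
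\end{proof}

\section{Complete integrability}\label{secCI}

Let $X$ be any solution of \eqref{eqLag} in $\F$, so that $m$ now depends on $\xi$ and $t$ as well. We first establish the temporal half of the Lax pair from \cite{EG}, in Riccati form, for the Weyl function and without any smoothness.

\begin{lemma}\label{lemRic}
For every compact time interval there is an $R>0$ such that $m$ is analytic in $|\zeta|>R$, continuously differentiable in $(\zeta,t)$, and
\begin{equation}\label{eqRic}
-m_t=m^2+(\zeta-U)m+\alpha_0.
\end{equation}
\end{lemma}

\begin{proof}
Consider the following equation for a bounded continuous function $v$ on $\R$:
\[
v(\xi)=-\frac1{4\zeta}\int_\xi^\infty e^{y(\xi)-y(s)}\bigl(y_\xi(U-2v)^2+2U_\xi(U-2v)+h\bigr)(s)\,ds.
\]
Recall that $y-\id$, $U$, $y_\xi$, $U_\xi$, $h$ are continuously differentiable in time with values in $L^\infty(\R)$. For $|\zeta|>R$ with $R$ large, the right-hand side is thus a uniform contraction of the unit ball of $C_b(\R)$. Its fixed point is analytic in $\zeta$ and continuously differentiable in $(\zeta,t)$, and it satisfies
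\begin{equation}\label{eqv}
4\zeta(v_\xi-y_\xi v)=y_\xi(U-2v)^2+2U_\xi(U-2v)+h.
\end{equation}
With $z=1/(2\zeta)$, equation \eqref{eqv} says that
\[
F_1(s)=\exp\Bigl(z\int_\xi^s\bigl((U-2v)y_\xi+U_\xi\bigr)ds'\Bigr),\qquad F_2=-2e^{-y}vF_1
\]
solves \eqref{eqCan}. After enlarging $R$, we have $|F_1|\le Ce^{y/4}$ and hence $F^*\Ha F\le Ce^{-y/2}$ on $[\xi,\infty)$. So $F$ is the square integrable solution, and \eqref{eqm} gives $v=m$.

For $w=\zeta-U+2m$, equation \eqref{eqv} becomes
\begin{equation}\label{eqw}
2\zeta w_\xi=y_\xi w^2-2U_\xi w+h-y_\xi(\zeta^2-2\zeta U).
\end{equation}
In particular, $w$ is continuously differentiable in time with values in $W^{1,\infty}(\R)$. Set $V=\zeta^2-2\zeta U+2(U^2-P)$ and $\Delta=2w_t+w^2-V$. By $U_t=-Q$ and \eqref{eqAlpha},
\[
\Delta=4\bigl(m_t+m^2+(\zeta-U)m+\alpha_0\bigr).
\]
From \eqref{eqw}, \eqref{eqLin} and $P_\xi=y_\xi Q$ we obtain
\begin{align*}
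2\zeta w_{\xi t}&=2(y_\xi w-U_\xi)(w_t-U^2+P)+U_\xi(w^2-\zeta^2+2\zeta U)-hw-2\zeta y_\xi Q,\\
2\zeta ww_\xi&=y_\xi w(w^2-\zeta^2+2\zeta U)-2U_\xi w^2+hw,\\
-\zeta V_\xi&=2U_\xi(\zeta^2-2\zeta U)+2\zeta y_\xi Q.
\end{align*}
The sum of these identities is $\zeta\Delta_\xi=(y_\xi w-U_\xi)\Delta$. For large $R$ we have $\mathrm{Re}(w/\zeta)\ge\frac12$, so that $|\Delta|$ grows at least like $e^{y/2}$ as $\xi\to\infty$ unless it vanishes identically. Since $\Delta$ is bounded, it vanishes.
\end{proof}

We can now prove our main result. The step from a Riccati equation for a Stieltjes function to the Toda equations is known from the theory of orthogonal polynomials; compare \cite{PSZ}.

\begin{theorem}\label{thmMain}
The homeomorphism $\Lambda$ conjugates the conservative 2CH flow on $\F_\bullet$ to the Toda flow on $\T$. That is, for every solution $X$ of \eqref{eqLag} in $\F$ and every $\xi\in\R$, the lattice $\Lambda(X(t),\xi)$ has a fixed set of sites and solves \eqref{eqToda}, with
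\begin{equation}\label{eqDict}
y(\xi,t)=q_0(t),\qquad U(\xi,t)=p_0(t),\qquad P(\xi,t)=\tfrac12p_0(t)^2+\alpha_{-1}(t)+\alpha_0(t).
\end{equation}
\end{theorem}

\begin{proof}
Equations \eqref{eqLambda} and \eqref{eqAlpha} give \eqref{eqDict}, as well as $\dot q_0=p_0$ and $\dot p_0=-Q=\alpha_{-1}-\alpha_0$. We work on a compact time interval, where all measures $\nu_n$ are supported in $[-R,R]$, and show by induction that
\begin{equation}\label{eqRicn}
-\dot m_n=m_n^2+(\zeta-p_n)m_n+\alpha_n
\end{equation}
as an identity of Laurent series at infinity with continuously differentiable coefficients. For $n=0$, this is Lemma~\ref{lemRic}.

Suppose that \eqref{eqRicn} holds. The coefficient of $\zeta^{-1}$ gives
\[
\dot\alpha_n=p_n\alpha_n-\int_\R c\,d\nu_n(c),
\]
so that $|\dot\alpha_n|\le C\alpha_n$. Hence either $\alpha_n$ vanishes identically, and the lattice ends at $n$ for all times, or $\alpha_n$ never vanishes. In the second case, the integral equals $\alpha_np_{n+1}$ and we get $\dot\alpha_n=\alpha_n(p_n-p_{n+1})$. The function $f=\alpha_n/m_n=p_{n+1}-\zeta-m_{n+1}$ then satisfies
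\[
\dot f=f(p_n-p_{n+1})+f(m_n+\zeta-p_n+f)=\alpha_n-fm_{n+1},
\]
which means that
\[
\dot p_{n+1}-\dot m_{n+1}=\alpha_n+m_{n+1}^2+(\zeta-p_{n+1})m_{n+1}.
\]
The constant term gives $\dot p_{n+1}=\alpha_n-\alpha_{n+1}$, and then \eqref{eqRicn} follows for $n+1$. The same argument for the mirror image yields the equations at the negative sites. By the uniqueness statement after \eqref{eqToda}, the lattice evolves by the Toda flow.
\end{proof}

\begin{corollary}
The characteristics of conservative solutions with finite energy are exactly the paths of particles in Toda lattices with finite energy. For each $\xi$, the functions $y(\xi,\ledot)$ and $P(\xi,\ledot)$ are real analytic, and their Taylor series at a single time determine $(u,\rho,\mu)$ everywhere and for all times.
\end{corollary}

\begin{proof}
Only the last claim remains to be shown. The two functions determine $\alpha_{-1}+\alpha_0$ by \eqref{eqDict}, and $\alpha_{-1}-\alpha_0=\ddot q_0$. As long as $\alpha_n\neq0$, we recover $p_{n+1}=p_n-\dot\alpha_n/\alpha_n$ and $\alpha_{n+1}=\alpha_n-\dot p_{n+1}$. The negative sites are treated in the same way, and $\Lambda$ is injective.
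\end{proof}

\section{Wave breaking}\label{secWB}

Let $X$ be a solution of \eqref{eqLag} in $\F$. We call a label $\xi$ \emph{regular} if $y$, $U$ and $H$ are differentiable at $\xi$ at time zero, and we then take $h=H_\xi$ there. Almost every label is regular. Since the fundamental matrix of \eqref{eqLin} is continuous and $y_\xi$, $U_\xi$, $h$ are bounded, the derivatives at a regular label exist at all times and solve \eqref{eqLin}.

A \emph{breaking time} of $\xi$ is a time with $y_\xi(\xi,t)=0$. The quantity $y_\xi h-U_\xi^2\ge0$ is conserved, so breaking is only possible if it vanishes at $\xi$. In this case we call $\xi$ \emph{dry}. For the CH equation, almost every label is regular and dry. At such a label, the solution of \eqref{eqLin} has the form
\begin{equation}\label{eqa}
y_\xi=a^2,\qquad U_\xi=2a\dot a,\qquad h=4\dot a^2,\qquad\text{where}\quad \ddot a=\tfrac12(U^2-P)a
\end{equation}
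and $a$ is real and non-trivial. The breaking times are the zeros of $a$, that is, the times at which the slope $U_\xi/y_\xi=2\dot a/a$ blows up.

For the initial data, let $\omega=u-u_{xx}\in H^{-1}(\R)$ and $\dip=\mu-u_x^2dx\ge0$. We denote by $\Sigma_\pm$ the closed set of points that have no neighborhood on which both $\dip=0$ and $\pm\omega\le0$. When $\omega$ is a measure with Jordan decomposition $\omega_+-\omega_-$, this simply means that $\Sigma_\pm=\supp\omega_\pm\cup\supp\dip$.

\begin{theorem}\label{thmCount}
Let $\xi$ be a regular dry label and $x=y(\xi,0)$. The number of breaking times of $\xi$ in $(0,\infty)$ is
\begin{equation}\label{eqCount}
\min\bigl\{\#\bigl(\Sigma_+\cap(-\infty,x)\bigr),\ \#\bigl(\Sigma_-\cap(x,\infty)\bigr)\bigr\}.
\end{equation}
\end{theorem}

The proof needs two lemmas. Let $\kappa=\#(\supp\nu\cap(-\infty,0))$ at time zero.

\begin{lemma}\label{lemIndex}
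One has $\kappa=\#(\Sigma_-\cap(x,\infty))$ and $\hat\kappa=\#(\Sigma_+\cap(-\infty,x))$.
\end{lemma}

\begin{proof}
As $\hat\Sigma_-=-\Sigma_+$, it suffices to consider $\kappa$, which is the number of negative squares of $\langle Kf,f\rangle$ by Lemma~\ref{lemK}. Set $\theta=h-U_\xi^2/y_\xi$, with the convention $0/0=0$, so that $y_\#(\theta\,ds)=\dip$. For real $f\in L^2(\Ha)$, we have
\[
f^{\top}\Ha f=\frac{(\Ha f)_2^2}{\Ha_{22}}+e^{-y}\theta f_1^2,\qquad (\Ha f)_1=\frac{\Ha_{12}}{\Ha_{22}}(\Ha f)_2+e^{-y}\theta f_1.
\]
Because $(\Ha f)_2$ vanishes where $y_\xi$ does, we may define $\varphi$ and $\chi$ by
\[
e^{y(s)/2}\varphi(y(s))=\int_\xi^s(\Ha f)_2\,ds',\qquad \chi=e^{-y/2}f_1.
\]
Then $\|f\|^2=\int_x^\infty(\varphi'+\varphi/2)^2+\int_\xi^\infty\chi^2\theta$. Since $f_1$, and $(\Ha f)_2$ on $\{y_\xi>0\}$, can be prescribed independently, $f\mapsto(\varphi,\chi)$ is an isomorphism onto $H_0^1(x,\infty)\times L^2((\xi,\infty);\theta\,ds)$. Moreover,
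\begin{align*}
\langle Kf,f\rangle&=\int_x^\infty(u+u_x)\bigl(\varphi'+\tfrac12\varphi\bigr)\varphi+\int_\xi^\infty(\varphi\circ y)\chi\theta
=\frac12\,\omega(\varphi^2)+\int_\xi^\infty(\varphi\circ y)\chi\theta .
\end{align*}

Take $k$ points of $\Sigma_-\cap(x,\infty)$ and disjoint open intervals in $(x,\infty)$ around them. If $\dip\ne0$ on such an interval, then the form is negative for a suitable $\varphi$ supported there and $\chi=-C\varphi\circ y$ with large $C$. Otherwise, there is a test function $\psi\ge0$ supported in the interval with $\omega(\psi)<0$. We then take $\chi=0$ and $\varphi=\sqrt\psi$, which is Lipschitz. These $k$ pairs are orthogonal with respect to the form, so $\kappa\ge k$.

Now suppose that $\Sigma_-\cap(x,\infty)$ consists of exactly $k<\infty$ points and that $\varphi$ vanishes at all of them. Then $(\varphi\circ y)\theta=0$ almost everywhere. Also $\omega(\varphi^2)\ge0$, because $\varphi$ is a limit in $H^1$ of test functions supported away from $\Sigma_-$. The form is thus non-negative on a subspace of codimension $k$, so $\kappa\le k$.
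\end{proof}

We now extend the function $a$ along the lattice by setting
\begin{equation}\label{eqg}
g_0=e^{-q_0/2}a,\qquad g_1=\dot g_0+p_0g_0,\qquad g_{n+1}=p_ng_n-\alpha_{n-1}g_{n-1},\quad 1\le n\le N.
\end{equation}
Two consecutive functions $g_n$, $g_{n+1}$ have no common zero. From \eqref{eqa} and \eqref{eqAlpha} we get $\dot g_1=-\alpha_0g_0$, and induction with \eqref{eqToda} gives
\begin{equation}\label{eqgdot}
\dot g_n=g_{n+1}-p_ng_n,\qquad \dot g_{n+1}=-\alpha_ng_n,\qquad 0\le n\le N.
\end{equation}
For $0\le n<N$, the product $g_ng_{n+1}$ therefore has positive derivative at zeros of $g_n$ and negative derivative at zeros of $g_{n+1}$. Let $\eps_n(t)=1$ if this product is negative immediately after time $t$, and $\eps_n(t)=0$ otherwise. Equivalently, $\eps_n=1$ exactly when $g_{n+1}/g_n$ is finite and non-positive. If $Z_n(t)$ is the number of zeros of $g_n$ in $(0,t]$, then $Z_n(t)-Z_{n+1}(t)=\eps_n(0)-\eps_n(t)$. Hence for every finite $M\le N$,
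\begin{equation}\label{eqSturm}
Z_0(t)-Z_M(t)=\sum_{n=0}^{M-1}\bigl(\eps_n(0)-\eps_n(t)\bigr).
\end{equation}

\begin{lemma}\label{lemSigns}
One has $\sum_{0\le n<N}\eps_n(0)=\kappa$. If $\kappa$ is finite, then some $g_M$ with $M\le N$ has no zeros in $[0,\infty)$. If $N$ is finite, one can take $M=N$.
\end{lemma}

\begin{proof}
We first show that, at every time and on the Riemann sphere,
\begin{equation}\label{eqZero}
\lim_{\delta\downarrow0}m_n(i\delta)=\frac{g_{n+1}}{g_n},\qquad 0\le n\le N.
\end{equation}
The Hamiltonian $\Ha(\xi+\delta\ledot)$ on $[0,\infty)$ has the Weyl function $W(z/\delta)$. Since $\xi$ is regular, its primitive converges as $\delta\downarrow0$ to that of the constant Hamiltonian $bb^{\top}$, where $b=(e^{-y/2}(Ua+2\dot a),e^{y/2}a)$. The latter has the constant Weyl function $-b_1/b_2$. By Theorem~\ref{thmdB}~(ii) and \eqref{eqm}, we get $m(i\delta)\to U/2+\dot a/a=g_1/g_0$. The case $n\ge1$ follows from \eqref{eqCF} and \eqref{eqg}. In particular, if $N$ is finite, then $g_{N+1}$ vanishes identically and $g_N$ has no zeros.

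Let $\kappa_n$ be the number of negative poles of $m_n$ at time zero, and let $n<N$. On $(-\infty,0)$, the function $m_n$ is meromorphic, positive near $-\infty$ and increasing between its poles. Its zeros are the poles of $m_{n+1}$. If $\kappa_n$ is infinite, then so is $\kappa_{n+1}$. If $\kappa_n$ is finite, then $m_n(0-)\in(-\infty,\infty]$ exists and agrees with \eqref{eqZero}, as both equal $\int c^{-1}d\nu_n(c)$ with $0^{-1}=\infty$. There is one zero between consecutive poles, and one after the last pole exactly when $m_n(0-)>0$. In all cases $\kappa_n=\kappa_{n+1}+\eps_n(0)$, so that
\[
\kappa=\kappa_M+\sum_{n=0}^{M-1}\eps_n(0).
\]
This proves the lemma if $N$ is finite or if $\sum\eps_n(0)=\infty$.

In the remaining case, there is an $M$ such that the numbers $g_n(0)$ with $n\ge M$ are non-zero and of one sign, say positive. With $\beta_n=g_{n+1}(0)/g_n(0)>0$, we have $p_n=\beta_n+\alpha_{n-1}/\beta_{n-1}$ for $n>M$ at time zero. For finitely supported real sequences $(f_n)_{n>M}$ and $f_M=0$, this gives
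\[
\langle J_Mf,f\rangle=\sum_{n\ge M}\Bigl(\sqrt{\beta_n}\,f_n+\sqrt{\alpha_n/\beta_n}\,f_{n+1}\Bigr)^2\ge0,
\]
and thus $\kappa_M=0$. It remains to show that $g_M$ stays positive. By \eqref{eqgdot},
\begin{equation}\label{eqDuh}
g_n(t)=e^{q_n(0)-q_n(t)}g_n(0)+\int_0^te^{q_n(s)-q_n(t)}g_{n+1}(s)\,ds.
\end{equation}
On an interval $[0,T]$, the exponentials are bounded by a constant $C$ independent of $n$, and $|g_n|\le C^{n+1}$ by \eqref{eqg} if $C$ is large. For $n\ge M$, the negative parts satisfy $g_n^-(t)\le C\int_0^tg_{n+1}^-ds$. Iterating $k$ times gives $g_n^-\le C^{n+2k+1}T^k/k!$, which tends to zero. So $g_n\ge0$ for all $n\ge M$, and \eqref{eqDuh} shows that $g_M>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCount}]
Let $Z=Z_0(\infty)$ be the number in question. By Lemma~\ref{lemIndex}, we have to show that $Z=\min\{\kappa,\hat\kappa\}$. Lemma~\ref{lemSigns} and \eqref{eqSturm} give $Z\le\kappa$. The mirror image has the same function $a$, so $Z\le\hat\kappa$ as well.

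For the converse, we carry the blow-up argument of \cite{Br} over to an arbitrary site $n\ge0$. Away from zeros of $g_n$, the functions $\beta=g_{n+1}/g_n$ and $\gamma=p_n-\beta$ satisfy
\[
\dot\beta=\beta\gamma-\alpha_n,\qquad \dot\gamma=-\beta\gamma+\alpha_{n-1}.
\]
If $\beta<0<\gamma$ at some time, then this persists as long as $g_n\ne0$, and $\eta=\sqrt{-\beta\gamma}$ obeys $\dot\eta\ge\frac12(\gamma-\beta)\eta\ge\eta^2$. Since $\eta$ must blow up, we conclude:
\begin{equation}\label{eqBlow}
\text{if $\beta<0<\gamma$ at some time, then $g_n$ vanishes at a later time.}
\end{equation}

Suppose that $Z<\kappa$, so that $N\geq1$. By \eqref{eqSturm}, every $g_n$ with $n\le N$ has finitely many positive zeros, and each $\eps_n$ has a final value $\eps_n(\infty)$. For $n\ge1$ we have $\gamma=\alpha_{n-1}g_{n-1}/g_n$, so \eqref{eqBlow} rules out that $\eps_{n-1}(\infty)=0$ and $\eps_n(\infty)=1$. If $\eps_0(\infty)$ were zero, all final values would therefore vanish. Then \eqref{eqSturm} would give $Z\ge\sum\eps_n(0)=\kappa$, a contradiction. Hence $g_1/g_0=U/2+\dot a/a<0$ for all large times.

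In the same way, $Z<\hat\kappa$ implies that $-U/2+\dot a/a<0$ for all large times. If both inequalities held, we would have $\beta<0<\gamma$ at the site $n=0$ after the last zero of $g_0$, contradicting \eqref{eqBlow}.
\end{proof}

\begin{corollary}
Suppose that initially $u\in C^2(\R)\cap H^1(\R)$, $\rho\in C(\R)\cap L^2(\R)$ and $\mu$ is absolutely continuous. The characteristic starting at $x$ has infinitely many positive breaking times if $\rho(x)=0$ and there are points $x_1<x<x_2$ such that
\[
\bigl(\omega(x_1)>0\ \text{ or }\ \rho(x_1)\ne0\bigr)\qquad\text{and}\qquad\bigl(\omega(x_2)<0\ \text{ or }\ \rho(x_2)\ne0\bigr).
\]
Otherwise it has none.
\end{corollary}

\begin{proof}
For the initial state in $\F_0$, every label is regular, and it is dry exactly when $\rho(x)=0$. The sets $\Sigma_\pm$ are the closures of the open sets $\{\pm\omega>0\}\cup\{\rho\ne0\}$. Hence both numbers in \eqref{eqCount} are either zero or infinite.
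\end{proof}

Thus the first breaking predicted by McKean's theorem is always followed by infinitely many more. We finish with a bound on how frequently they can occur.

\begin{theorem}\label{thmRate}
For a solution with energy $E$, a regular label has at most
\begin{equation}
1+\tfrac34\,(ET^2)^{1/3}
\end{equation}
breaking times in $(0,T]$. Conversely, there are solutions of the CH equation and times $T$, with $ET^2$ arbitrarily large, for which almost all labels in some interval have at least $\frac1{50}(ET^2)^{1/3}$ breaking times in $(0,T]$.
\end{theorem}

\begin{proof}
We may assume that the label is dry and that $\tau=(ET^2)^{1/3}>0$. Let $k=\lceil\tau/4\rceil$. By \eqref{eqSturm}, we have $Z_0(T)\le n+Z_n(T)$. If $N<k$, this gives $Z_0(T)\le N<\tau/4$. Otherwise, put $V_n=\frac12(\alpha_{n-1}+\alpha_n)$. Since $\sum V_n\le E/4$ by Theorem~\ref{thmBij}, there is an $n$ with $0\le n<k$ and $\int_0^TV_n\,dt\le ET/(4k)$. By \eqref{eqgdot} and \eqref{eqToda}, the function $f=e^{q_n/2}g_n$ solves
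\[
\ddot f+\bigl(V_n-\tfrac14p_n^2\bigr)f=0.
\]
Lyapunov's inequality gives $(t_2-t_1)\int_{t_1}^{t_2}V_n\,dt\ge4$ for consecutive zeros $t_1<t_2$ of $f$. Taking square roots, summing and using the Cauchy--Schwarz inequality, we obtain
\[
Z_n(T)\le1+\frac12\Bigl(T\int_0^TV_n\,dt\Bigr)^{1/2}\le1+\frac\tau2.
\]
As $n<\tau/4$, the upper bound follows.

For the converse, let $L\ge4$ and take the lattice with initial values $q_n=p_n=0$ on the sites $|n|\le L$. By Theorem~\ref{thmBij}, it belongs to a marked state with $E=8L$, and $r=0$ by Theorem~\ref{thmdB}~(iii) and \eqref{eqHam}. The Jacobi matrix with entries $p_n$ and $\sqrt{\alpha_n}$ initially has norm at most two, and the Toda flow preserves its spectrum \cite[Chapter~12]{Te}. Hence $|p_n|\le2$ and $\alpha_n\le4$ at all times.

For $0\le n<L$, let $d_n$ be the maximum of $|p_j|$, $|\alpha_{j-1}-1|$ and $|\alpha_j-1|$ over $|j|\le n$. Then $d_{L-1}\le3$, and \eqref{eqToda} gives $d_n(t)\le8\int_0^td_{n+1}ds$ for $n<L-1$. For $0\le t\le T=(L-1)/50$, this yields
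\[
d_0(t)\le\frac{3\,(8t)^{L-1}}{(L-1)!}\le3\Bigl(\frac{8e}{50}\Bigr)^{L-1}<\frac12.
\]
By \eqref{eqDict}, we thus have $\frac12(P-U^2)=V_0-\frac14p_0^2>\frac14$ on $[0,T]$ at the marked label, and by continuity at all nearby labels. Sturm's comparison theorem, applied to \eqref{eqa}, gives almost all of them at least $\lfloor T/(2\pi)\rfloor$ breaking times. It remains to note that $(ET^2)^{1/3}/T\to400^{1/3}<50/(2\pi)$ as $L\to\infty$.
\end{proof}

\end{document}
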